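# Sums of units in Hilbert class fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jarden and Narkiewicz asked which rings of integers are generated by their units, and whether this property can always be reached in a finite extension. We study both questions for Hilbert class fields.

For every function field over $\mathbb F_q$ with $q\ge 7$ and every choice of a place at infinity, we show that the ring of integers of the Hilbert class field is generated by its units, the only exception being $\mathbb F_q[t]$. The bound $7$ is sharp. We prove the same property for the Hilbert class fields of almost all imaginary quadratic fields.

*2020 Mathematics Subject Classification:* Primary 11R27; Secondary 11R58, 11G16, 37A44.

*Key words and phrases:* sums of units, Hilbert class field, theta divisor, elliptic units, joinings.

## 1. Introduction

In the ring of integers of a number field, no fixed number of units suffices to represent every element as a sum. This was shown by Jarden and Narkiewicz [14], and Frei [10] obtained the analogue for function fields. It remains to decide when every element is a sum of units at all, that is, when the ring is generated by its units. This has been settled for quadratic fields and several other families of unit rank one; see the survey [4]. The following questions are Problems A and B of [14].

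**Problem 1.** *(A) Characterize the algebraic extensions of $\mathbb Q$ whose rings of integers are generated by units. (B) Is every number field contained in a number field with this property?*

Frei answered (B), the extension problem, for function fields [11] and then for number fields [12]. He adjoins one suitable unit after another by ramified quadratic extensions. These fields are built for the purpose, and their construction says little about (A) for naturally occurring fields of large unit rank. The standard examples of that kind are the cyclotomic fields. We show that Hilbert class fields provide further examples, although the ground ring has only finitely many units and no ramification is allowed.

Let $F|\mathbb F_q$ be a function field with full constant field $\mathbb F_q$. For a finite set $S\neq\emptyset$ of places, $\mathcal O_S$ denotes the ring of elements without poles outside $S$. For a place $\infty$, the *Hilbert class field* of $A=\mathcal O_{\{\infty\}}$ is the maximal unramified abelian extension $H|F$ in which $\infty$ splits completely [23]. The integral closure $\mathcal O_H$ of $A$ in $H$ has unit rank $|\mathrm{Pic}\,A|-1$.

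**Theorem 2.** *Let $q\geq 7$, let $F|\mathbb F_q$ be any function field and $\infty$ any place. Then $\mathcal O_H$ is generated by its units, unless $A\cong\mathbb F_q[t]$. For each $q\le 5$ this statement is false.*

Over finite fields, this strengthens the theorem of [11] as follows.

**Corollary 3.** *For all $q$, $F$ and $S$ with $\mathcal O_S\not\cong\mathbb F_q[t]$, there is a finite, everywhere unramified extension $F'|F$ in which the integral closure of $\mathcal O_S$ is generated by its units. If $q\ge7$, it can be chosen abelian.*

Such a statement fails over $\mathbb C$, where Landesman and Poonen [18] found affine curves without non-constant units on any finite étale cover. It does have a counterpart for number fields.

**Theorem 4.** *Let $\ell\ne m$ be primes congruent to $1$ modulo $12$. For all but finitely many imaginary quadratic fields in which $\ell$ and $m$ split, the ring of integers of the Hilbert class field is generated by its units. Consequently, this holds for a set of imaginary quadratic fields of density $1$, when they are ordered by discriminant.*

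In fact, the conjugates of three explicit elliptic units generate the ring. The finite exceptional set is not effectively determined. We do not know whether the splitting condition can be dropped, or whether Theorem 2 has only finitely many exceptions for $q\le5$.

Both proofs show that the units separate points and tangent vectors. For Theorem 2, we map the Hilbert class field into the Jacobian. By a lemma of Drinfeld, its affine part avoids all rational translates of the theta divisor. The resulting link between theta functions and units is known; see Anderson [3] and Ding [6]. The new point is that the Riemann hypothesis makes the relevant linear system very ample.

For Theorem 4, we reduce elliptic curves with complex multiplication modulo each prime $p$.

1. For large $p$ and for split $p$, we use that modular units give a birational model of a modular curve, and that small endomorphisms commute (compare [13]).
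2. For the remaining $p$, the units take their values in the small field $\mathbb F_{p^2}$. Here the joinings theorem of Einsiedler and Lindenstrauss [8] shows that two points with the same unit values are usually close to each other. A counting argument based on a theorem of Duke [7] shows that they usually cannot be close without being equal.

The use of joinings with two split primes goes back to [1], and was applied to CM points in [16] and [2]. Equidistribution of supersingular reductions is due to Michel [21], and the encoding by paths in trees follows Linnik's method as presented in [9].

Section 2 contains the tools. The theorems are proved in Sections 3 and 4.

## 2. Auxiliary results

### 2.1. Theta divisors

For a divisor $\Theta$ on an abelian variety, $\Theta_a$ denotes its translate by $a$. The first lemma supplies the units for Theorem 2.

**Lemma 5.** *Let $J$ be an abelian variety over an algebraically closed field, principally polarized by a prime divisor $\Theta$. Let $\psi:J\to J$ be an isogeny with separable dual, such that $\psi^*\Theta-2\Theta$ is ample. Put*
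$$G=\{a\in J:\psi^*\Theta_a\sim\psi^*\Theta\},\qquad U=J\smallsetminus\bigcup_{a\in G}\Theta_a .$$
*Then the coordinate ring of the affine variety $U$ is spanned by its units.*

*Proof.* We first show that $\psi^*\Theta$ is very ample, by the argument of Lefschetz (see [22, §17] and [5]). Write $\psi^*\Theta\sim N+2\Theta$ with $N$ effective and ample. For $v,b\in J$ there is a unique $w$ with $\Theta_v+N_b+\Theta_w\sim\psi^*\Theta$. For fixed $v$, the map $b\mapsto w$ is surjective, so $N_b+\Theta_w$ can be made to avoid any given finite set. It is therefore enough that the translates of $\Theta$ separate points and tangent vectors.

If every translate through $x$ contains $y$, then $\Theta$ is invariant under translation by $y-x$. If every translate through $x$ is tangent to a given vector, then the corresponding invariant vector field preserves the ideal of the reduced divisor $\Theta$. The kernel of the polarization is trivial as a group scheme, so $y=x$ in the first case and the vector is zero in the second.

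The kernel of $\psi$ is the Cartier dual of the constant group $G$. Hence $\psi_*\mathcal O_J=\bigoplus_{a\in G}\mathcal O_J(\Theta_a-\Theta)$ is a $G$-graded algebra. By the projection formula, $H^0(J,\psi^*\Theta)$ has a homogeneous basis $(s_a)_{a\in G}$, where $s_a$ has divisor $\psi^*\Theta_a$. By very ampleness, the coordinate ring of $\psi^{-1}U$ is spanned by Laurent monomials in the $s_a/s_0$. Its part of degree $0$ is $\mathcal O(U)$. This is spanned by the monomials of degree $0$, which are units of $\mathcal O(U)$. ∎

Let $\bar C$ be the smooth projective curve over $\overline{\mathbb F}_q$ belonging to $F$, and $g$ its genus. Let $\phi$ denote the action of the $q$-Frobenius on points and divisor classes. Choose a point $\infty_0$ above $\infty$, and put $\infty_j=\phi^j\infty_0$. The next statement is Drinfeld's vanishing lemma (see [25]). We include its proof.

**Lemma 6.** *Let $L$ be a line bundle of degree $g-1$ with $\phi L\cong L(\infty_0-\xi)$, where $\xi$ does not lie above $\infty$. Then $H^0(\bar C,L)=0$.*

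*Proof.* Define $L_0=L$ and $L_{j+1}=L_j(\infty_j)$ for $j\in\mathbb Z$. Then $\phi L_j\cong L_{j+1}(-\xi)$. Since $\xi\ne\infty_j$, Frobenius maps $H^0(L_j)\smallsetminus H^0(L_{j-1})$ into $H^0(L_{j+1})\smallsetminus H^0(L_j)$. If $H^0(L)\neq0$, it follows that $h^0(L_n)\ge n+1$ for all $n\ge0$. But $h^0(L_n)=n$ for large $n$ by Riemann–Roch. ∎

### 2.2. Elliptic units and their reductions

Fix $\ell,m$ as in Theorem 4. We use [15] for modular curves, and regard a point of $Y_0(N)$ as a cyclic isogeny of degree $N$. For $a,a'\in\{\ell,m\}$ put
$$t_a(z)=\frac{\eta(az)^2}{\eta(z)^2},\qquad u_{a,a'}(z)=\frac{\eta(z)\,\eta(aa'z)}{\eta(az)\,\eta(a'z)} .$$
By the usual criterion for eta quotients [20], these are modular functions for $\Gamma_0(N)$, with $N=a$ and $N=aa'$ respectively. They and their inverses have integral Fourier expansions, so they are invertible functions on $Y_0(N)$ over $\mathbb Z[1/N]$.

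For an isogeny $\alpha:E\to E'$ of degree $a$, write $t(\alpha)$ for the value of $t_a$. The following identities hold over $\mathbb C$, and hence over $\mathbb Z[1/a]$:
$$t(\alpha)\,t(\hat\alpha)=\frac1a,\qquad \big(a\,t(\alpha)\big)^{12}=\frac{\Delta(E',\omega)}{\Delta(E,\alpha^*\omega)} .\tag{1}$$
A point of $Y_0(a^2)$ is a composite $\beta\alpha$ of two isogenies of degree $a$. A point of $Y_0(\ell m)$ is a commutative square, with $\ell$-isogenies pointing to the right and $m$-isogenies pointing upwards. Writing $u=u_{\ell,m}$, we have
$$u_{a,a}(\beta\alpha)^2=\frac{t(\beta)}{t(\alpha)},\qquad u^2=\frac{t(\text{top})}{t(\text{bottom})}=\frac{t(\text{right})}{t(\text{left})} .\tag{2}$$

Let $k$ be an imaginary quadratic field with discriminant $D$ and class number $h$, in which $(\ell)=\mathfrak l\bar{\mathfrak l}$ and $(m)=\mathfrak m\bar{\mathfrak m}$ split. Let $H$ be its Hilbert class field. The moduli stack $\mathcal M$ of elliptic curves $E$ with an action $\iota:\mathcal O_k\to\mathrm{End}\,E$ is finite étale over $\mathcal O_k$, through the action on $\mathrm{Lie}\,E$. Its coarse space is $\mathrm{Spec}\,\mathcal O_H$ [17, §5].

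To $(E,\iota)$ we attach the curves $E_{ij}=\mathfrak l^{-i}\mathfrak m^{-j}\otimes_{\mathcal O_k}E$ for $(i,j)\in\mathbb Z^2$. They are joined by isogenies $E_{ij}\to E_{i+1,j}$ of degree $\ell$ and $E_{ij}\to E_{i,j+1}$ of degree $m$, and all composites are cyclic. The *shifts* $E\mapsto E_{ij}$ are automorphisms of $\mathcal M$, so they induce automorphisms of $\mathcal O_H$.

Evaluating $u_{\ell,\ell}$, $u_{m,m}$ and $u$ on $E\to E_{20}$, $E\to E_{02}$ and $E\to E_{11}$ gives three elements of $H$. Their $24$th powers have the form
$$\frac{\Delta(\mathfrak c)\,\Delta(\mathfrak a^{-1}\mathfrak b^{-1}\mathfrak c)}{\Delta(\mathfrak a^{-1}\mathfrak c)\,\Delta(\mathfrak b^{-1}\mathfrak c)} .$$
They are units, because $\Delta(\mathfrak a^{-1}\mathfrak c)/\Delta(\mathfrak c)$ generates $\mathfrak a^{12}\mathcal O_H$ [19, Chapter 12]. **Let $R\subseteq\mathcal O_H$ be the ring generated by all conjugates of these three units over $\mathbb Q$.**

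For a prime $p$, let $P=\mathrm{Hom}(\mathcal O_H,\overline{\mathbb F}_p)$. This is the set of isomorphism classes of pairs $x=(E,\iota)$ over $\overline{\mathbb F}_p$. Write $x\sim x'$ if $x$ and $x'$ agree on $R$. This relation is preserved by shifts. Call $x$ *isolated* if it is equivalent to no other point. Call $x$ *regular* if no non-zero derivation $\mathcal O_H\to\overline{\mathbb F}_p$ at $x$ vanishes on $R$.

Since $\mathcal M\to\mathrm{Spec}\,\mathcal O_H$ is étale, a non-zero derivation gives a non-trivial first-order deformation of $(E,\iota)$. By rigidity of endomorphisms, the underlying deformation of $E$ is non-trivial too.

**Lemma 7.** *All equivalence classes in $P$ have the same size. If some point is isolated and some point is regular, then $R+p\mathcal O_H=\mathcal O_H$.*

*Proof.* The group $\mathrm{Gal}(H|\mathbb Q)$ preserves $R$ and acts transitively on $P$. This gives the first claim, and shows that under the hypothesis all points are isolated and regular. Then the finite morphism $\mathrm{Spec}(\mathcal O_H\otimes\overline{\mathbb F}_p)\to\mathrm{Spec}(R\otimes\overline{\mathbb F}_p)$ is injective on points and tangent vectors, so it is a closed immersion. ∎

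We use the isogenies to identify the rational Tate modules of all $E_{ij}$, and likewise their endomorphism algebras. For $p\ne\ell$, the lattices $T_\ell E_{i0}$ define a geodesic $(\lambda_i)_{i\in\mathbb Z}$ in the tree of homothety classes of lattices in $V_\ell E$. Its ends are the eigenlines of $\iota(k)$. For $p\neq m$, the lattices $T_mE_{0j}$ similarly define a geodesic $(\theta_j)$. Objects belonging to a second point $x'$ carry a prime.

**Lemma 8.** *Let $p\ne\ell$, and let $(E,\iota)$ and $(E,\iota')$ be distinct points with $\lambda_i=\lambda_i'$ for $0\le i\le n$, where $n\geq1$. Then $\iota(k)$ and $\iota'(k)$ do not commute, and $\ell^n\le4D^2$. The same holds for $m$.*

*Proof.* If they commute, then $\iota'$ is $\iota$ or its conjugate. The conjugate is excluded by $\lambda_1=\lambda_1'$. So the commutator of $\iota(\sqrt D)$ and $\iota'(\sqrt D)$ is non-zero. Its degree is at most $4D^2$. It kills a cyclic subgroup of order $\ell^n$, since both endomorphisms preserve that subgroup. ∎

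Next we show that two modular units separate almost all points of a modular curve, uniformly in the characteristic. Put $u_0(z)=u_{\ell,\ell}(z)$ and $u_1(z)=u_0(\ell z)$, and let $\Phi=(u_0,u_1):Y_0(\ell^3)\to\mathbb G_m^2$.

**Lemma 9.** *There is an integer $b=b(\ell)$ such that for every $p\neq\ell$ there is a set $\Sigma\subseteq Y_0(\ell^3)(\overline{\mathbb F}_p)$ of at most $b$ points with the following property. If $y\notin\Sigma$, then its source curve has only the automorphisms $\pm1$, no other point has the same image under $\Phi$, and $\Phi$ is non-constant on every non-trivial first-order deformation of $y$.*

*Proof.* The curve $X_0(\ell^3)$ is smooth over $\mathbb Z[1/\ell]$, with étale cusps, and the divisors of $u_0,u_1$ are supported on the cusps. So their orders can be computed over $\mathbb C$. At a cusp with denominator $\ell^i$, the order of $\eta(\ell^jz)$ is $c_i\ell^{-|i-j|}$, with $c_i>0$ [20]. The valuation $v$ at such a cusp therefore satisfies

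- $v(u_1)=v(u_0)/\ell>0$ if $i=0$,
- $v(u_0)<0$ if $i=1$, and $v(u_1)<0$ if $i=2$,
- $v(u_1)=\ell\,v(u_0)>0$ if $i=3$, that is, at the cusp at infinity.

Hence the cusp at infinity is the only place above its restriction to $\overline{\mathbb F}_p(u_0,u_1)$. With $\mathsf q=e^{2\pi iz}$ we have $u_1/u_0^\ell=1+\ell\mathsf q+\cdots$, so its ramification index is $1$. Thus $\Phi$ is birational onto a plane curve, whose degree $e$ is bounded independently of $p$. At most $(e-1)(e-2)$ points lie above the singularities of this curve. Let $\Sigma$ consist of these points and those with $j$-invariant $0$ or $1728$. ∎

This lets us deal with all but finitely many primes at once.

**Proposition 10.** *There is a constant $c=c(\ell,m)$ with the following property. If $|D|>c$, and $p$ splits in $k$ or $p>c$, then $R+p\mathcal O_H=\mathcal O_H$.*

*Proof.* By symmetry, assume $p\neq\ell$. "Bounded" means bounded in terms of $\ell$ and $m$. An endomorphism acting as zero on the Lie algebra has degree divisible by $p$. For suitable $c$ this gives:

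$(*)$ If $p>c$, then endomorphisms of bounded degree commute, and two of them are equal as soon as they act equally on the Lie algebra.

If $p$ splits, the curves are ordinary and all endomorphisms commute.

For $x\in P$, write $E_i=E_{i0}$ and $\alpha_i:E_i\to E_{i+1}$. Let $y_i$ be the point $E_i\to E_{i+3}$ of $Y_0(\ell^3)$. If $x\sim x'$, then $\Phi(y_i)=\Phi(y_i')$ for all $i$.

Suppose that $y_i=y_{i+s}$ with $s\geq1$. Composing $E_i\to E_{i+s}$ with an isomorphism between these points gives $\pi\in\mathrm{End}\,E_i$ of degree $\ell^s$. We call $\pi$ a *return*. Its inverse maps the oriented edge $(\lambda_i,\lambda_{i+1})$ to $(\lambda_{i+s},\lambda_{i+s+1})$. So $\pi^{-1}$ translates along an axis containing these edges, in their direction. By (1), $\pi^{12}$ acts on the Lie algebra as
$$\prod_{n=i}^{i+s-1}\big(\ell\,t(\alpha_n)\big)^{12}.\tag{3}$$

*Step 1: for every $x$, some $y_i$ lies outside $\Sigma$.* Otherwise, each interval $[nb,(n+1)b]$ yields a return. After multiplication by a bounded power of $\ell$, the returns from adjacent intervals are endomorphisms of one curve and have bounded degree. They commute, so they have the same axis. Hence all these returns share one axis, which must be $(\lambda_i)$. They therefore commute with $\iota(k)$, and so lie in $\iota(k)$. Thus $\mathcal O_k\smallsetminus\mathbb Z$ contains an element of norm at most $\ell^b$. This is impossible for $|D|>4\ell^b$.

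After a shift, we obtain a point $x_0$ with $y_0\notin\Sigma$. It is regular by Lemma 9. Any $x'\sim x_0$ has $y_0'=y_0$. If $p$ splits, Lemma 8 gives $x'=x_0$, and Lemma 7 finishes the proof. From now on, let $p>c$ be non-split.

*Step 2: if $x\sim x'$, then the isogenies $\alpha_i$ and $\alpha_i'$ are isomorphic for all $i$.* The sequence $(y_i)$ is periodic. By Step 1, the claim holds for arbitrarily negative $i$. By (2), it follows that $t(\alpha_i)=t(\alpha_i')$ for all $i$. By induction and shifting, it suffices to assume $E_0=E_0'$ and prove $\alpha_0\cong\alpha_0'$. We may suppose that $\lambda_1\ne\lambda_1'$.

Assume first that $E_i\cong E_i'$ for some $1\le i\le b^2+1$. We obtain two isogenies $f,f':E_0\to E_i$. By (1), $\zeta=f'^{-1}f$ acts on the Lie algebra as a $12$th root of unity. Applying $(*)$ to $(\ell^i\zeta)^{12}$ and $\ell^{12i}$ gives $\zeta^{12}=1$. Now $\zeta$ has finite order and maps $\lambda_i$ to $\lambda_i'$, so it fixes their midpoint $\lambda_0$. Hence $\zeta$ is an automorphism of $E_0$. It maps $\lambda_1$ to $\lambda_1'$, as required.

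In the remaining case, $y_i\neq y_i'$ for $1\le i\le b^2+1$, so all these points lie in $\Sigma$. Some pair $(y_i,y_i')$ then occurs twice, which gives returns $\pi$ and $\pi'$. By (3) and $(*)$, applied after multiplication by a bounded power of $\ell$, we have $\pi^{12}=\pi'^{12}$. But seen from $\lambda_0$, the element $\pi^{-1}$ translates towards an end beyond $\lambda_1$, and $\pi'^{-1}$ towards an end beyond $\lambda_1'$. This is a contradiction.

Steps 1 and 2 hold equally with $m$ in place of $\ell$.

*Step 3: $x_0$ is isolated.* Suppose that $x'\sim x_0$ and $x'\ne x_0$. Identify $E_{00}$ with $E_{00}'$. Let $I$ and $J$ be the maximal intervals containing $0$ on which $\lambda=\lambda'$ and $\theta=\theta'$, respectively. Then $E_{ij}=E'_{ij}$ on $I\times J$.

If such a curve has only the automorphisms $\pm1$, then Step 2 shows that $(i,j)$ is an interior point of the rectangle. In particular, $(0,0)$ is interior. By Lemma 8, the rectangle is finite. Every curve on its boundary has an automorphism different from $\pm1$.

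By $(*)$, such automorphisms of neighbouring curves commute. They therefore generate the same copy of $\mathbb Z[i]$ or $\mathbb Z[e^{2\pi i/3}]$. So one element $\zeta\ne\pm1$ is an automorphism of all boundary curves. It fixes $\lambda_i$ for $i\in I$ and $\theta_j$ for $j\in J$, and hence is an automorphism of $E_{00}$. This contradicts $y_0\notin\Sigma$. Now Lemma 7 applies. ∎

### 2.3. A fixed supersingular prime

Fix a prime $p\notin\{\ell,m\}$. Implied constants may depend on $p,\ell,m$. Standard facts about quaternion algebras can be found in [26].

Choose a supersingular curve $E_*$ over $\overline{\mathbb F}_p$ and bases of its Tate modules. Put $\mathcal E=\mathrm{End}\,E_*$ and $B=\mathcal E\otimes\mathbb Q$, and let hats denote finite adeles. By Deuring's correspondence, the supersingular points of $Y_0(N)$, for $p\nmid N$, form the set $B^\times\backslash\hat B^\times/K_0(N)$. A uniformizer of $B_p$ acts on this set as Frobenius. Strong approximation gives
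$$\hat B^\times=B^\times\cdot\mathrm{SL}_2(\mathbb Q_r)\cdot K\tag{4}$$
for every prime $r\neq p$ and every compact open subgroup $K$ whose reduced norms fill $\hat{\mathbb Z}^\times$.

We regard $u$ as a function on $\hat B^\times$, and show that it has few symmetries.

**Lemma 11.**

*(a) For $a\in\{\ell,m\}$, the function $t_a^{p-1}$ is not constant on the supersingular points of $Y_0(a)$.*

*(b) On $\hat B^\times$, the function $u$ is not constant, and $u^p\ne u$.*

*(c) Let $w\in\hat B^\times$ be diagonal at $\ell$ and $m$, and suppose that $u(gw)=u(g)$ for all $g$. Then $w\in\hat{\mathbb Q}^\times K_0(\ell m)$.*

*Proof.* (a) The function $t_a^{p-1}$ has degree $(p-1)(a-1)/12$ on $X_0(a)$. By the mass formula, there are at least $(p-1)(a+1)/12$ supersingular points.

(b) If $u$ is constant, then replacing the vertical isogenies of a square by their duals gives $u^4=1$, by (2). So if either claim fails, then $u^{2(p-1)}=1$. By (2), $t_\ell^{p-1}$ is then invariant under $m$-isogenies. By (4) it is constant, contrary to (a).

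(c) Let $W$ be the group of right translations preserving $u$. It contains $\hat{\mathbb Q}^\times K_0(\ell m)$. By (b) and (4), it contains no $\mathrm{SL}_2(\mathbb Q_r)$ with $r\ne p$. The group $W\cap\mathrm{GL}_2(\mathbb Q_r)$ is normalized by $w_r$.

The stabilizers of two distinct vertices of the tree generate a group containing $\mathrm{SL}_2(\mathbb Q_r)$. So $w_r\in\mathbb Q_r^\times\mathrm{GL}_2(\mathbb Z_r)$ for $r\nmid p\ell m$. For $r\in\{\ell,m\}$, the two entries of $w_r$ have the same valuation. Otherwise the conjugates of $K_0(\ell m)_r$ by powers of $w_r$ would cover both triangular unipotent subgroups, and these generate $\mathrm{SL}_2(\mathbb Q_r)$.

Modulo $\hat{\mathbb Q}^\times K_0(\ell m)$, the element $w$ is thus trivial or a uniformizer at $p$. The latter would give $u^p=u$. ∎

The next lemma takes care of tangent vectors.

**Lemma 12.** *There is a supersingular point of $Y_0(\ell m)$ such that $u$ is non-constant on each of its non-trivial first-order deformations.*

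*Proof.* The form $du/u$ is a holomorphic modular form of weight $2$ modulo $p$. Its expansion $a_0-\mathsf q+\cdots$ is not constant. The Hasse invariant has weight $p-1$ and expansion $1$, and on the moduli stack it has simple zeros exactly at the supersingular points.

Suppose that $du/u$ vanishes at all these points. For $p\geq3$, division by the Hasse invariant gives a holomorphic form of weight at most $0$ with non-constant expansion, which is impossible. For $p=2$, the derivative of a power series vanishes to even order. So we can divide by the square of the Hasse invariant, with the same contradiction. ∎

Consider a chain $E_0\to\dots\to E_n$ of $m$-isogenies between supersingular curves, with cyclic composite. Let $C\ne C'$ be subgroups of $E_0$ of order $\ell$, with images $C_j,C_j'$ in $E_j$. Call the chain *ambiguous* if, for some such pair, the ratio $t_\ell(E_j,C_j)/t_\ell(E_j,C_j')$ does not depend on $j$. Ambiguous chains of $\ell$-isogenies are defined by exchanging $\ell$ and $m$.

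**Lemma 13.** *There is $\kappa>0$ such that, among the chains of length $n$ starting at a given curve, the ambiguous ones have proportion $O(e^{-\kappa n})$.*

*Proof.* Put $\rho(E,C,C')=t_\ell(E,C)/t_\ell(E,C')$. Suppose that $\rho$ is constant on all triples. Comparing three subgroups gives $\rho=1$, so $t_\ell(E,C)$ depends only on $E$. By (1), its value is unchanged after two $\ell$-isogenies. By (4) it is constant, contrary to Lemma 11(a).

Now fix $(E_0,C,C')$, and view $\rho$ as a function on the vertices of the $m$-tree of $E_0$. There are finitely many triples up to isomorphism, and by (4) they are all connected by $m$-isogenies. So there is $r$ such that $\rho$ is non-constant on every ball of radius $r$.

Every non-backtracking path can therefore be continued, in at most $2r+1$ steps, to a vertex with a different value of $\rho$. Each further block of $2r+1$ steps thus multiplies the proportion of paths with constant $\rho$ by at most $1-m^{-2r-1}$. Summing over the pairs $C,C'$ proves the lemma. ∎

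An *array* is a commutative diagram $(E_{ij})_{(i,j)\in\mathbb Z^2}$ of supersingular curves, with horizontal $\ell$-isogenies, vertical $m$-isogenies and cyclic composites. Let $\Omega$ be the set of isomorphism classes of arrays. It is a compact space, whose topology is generated by the *cylinders*, obtained by prescribing the array on a finite rectangle.

Put $G=\mathrm{GL}_2(\mathbb Q_\ell)\times\mathrm{GL}_2(\mathbb Q_m)$ and $\Gamma=\mathcal E[1/\ell m]^\times$. Let $M\subset G$ consist of the pairs of diagonal matrices in each of which the two entries have equal valuation. Translating the standard geodesics of $E_*$ by $g\in G$ gives an array, which depends only on $\Gamma gM$. Right multiplication by diagonal matrices shifts the array.

Let $\mathbf G$ be the norm one group of $B$, and set
$$G^1=\mathbf G(\mathbb R)\times\mathrm{SL}_2(\mathbb Q_\ell)\times\mathrm{SL}_2(\mathbb Q_m),\qquad \Gamma^1=\Gamma\cap\mathbf G(\mathbb Q),\qquad\mathcal X=\Gamma^1\backslash G^1 .$$
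Let $\mathcal A\cong\mathbb Z^2$ be generated by $\mathrm{diag}(\ell,\ell^{-1})$ at $\ell$ and $\mathrm{diag}(m,m^{-1})$ at $m$. By strong approximation, the group generated by the unipotent elements acts ergodically on the compact space $\mathcal X$. By Mautner's lemma, so does $\mathcal A$.

Let $\mu$ be the image in $\Omega$ of the Haar probability measure of $\mathcal X$. For a cylinder on $[0,i]\times[0,j]$, put $N=\ell^im^j$. Its preimage in $\mathcal X$ is non-empty by (4), and is invariant under a subgroup of index $O(N)$ in a fixed compact open subgroup of $G^1$. So the cylinder has measure $\gg1/N$.

If $p$ does not split in $k$, each $x\in P$ defines an array. We need an upper bound for the distribution of these arrays that is uniform in the cylinder.

**Lemma 14.** *Let $p$ be non-split in $k$. The proportion of $x\in P$ whose array lies in a given cylinder on $[0,i]\times[0,j]$ is*
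$$\ll N^{-1}+N^{c_0}|D|^{-1/30},\qquad N=\ell^im^j,$$
*where $c_0$ is absolute. As $|D|\to\infty$, the arrays of the points of $P$ become equidistributed with respect to $\mu$.*

*Proof.* The cylinder is given by a curve $E$ and a cyclic subgroup $C$ of order $N$. Write $k=\mathbb Q(\sqrt{-n})$ with $n$ squarefree. Let $\Lambda$ be the ternary lattice of endomorphisms of $E$ of trace zero, with the degree form. Let $\Lambda_C$ be the sublattice, of index $N$, of those preserving $C$. A point $x$ is determined by $\iota(\sqrt{-n})$. So the number of points in the cylinder is at most the representation number $r(\Lambda_C,n)$.

Duke [7, Theorem 2] proved the following for positive definite integral ternary forms $f$ and squarefree $n$. The number $r(f,n)$ equals a main term depending only on $n$ and the genus of $f$, up to an error $O_\varepsilon\big((\det f)^{O(1)}n^{1/2-1/28+\varepsilon}\big)$.

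As $C$ varies, the lattices $\Lambda_C$ lie in one genus and have determinant $O(N^2)$. There are at least $N$ choices of $C$. An element of $\Lambda$ of degree $n$ has distinct eigenvalues modulo $\ell$ and modulo $m$, so it preserves at most four of them. Hence
$$\sum_C r(\Lambda_C,n)\le4\,r(\Lambda,n)\ll h,$$
where the last bound is Eichler's formula for optimal embeddings of $\mathbb Z[\sqrt{-n}]$ and $\mathcal O_k$. It follows that $r(\Lambda_C,n)\ll h/N+N^{c_0}n^{1/2-1/28+\varepsilon}$. Since $|P|\ge h\gg n^{1/2-\varepsilon}$ by Siegel's theorem, the first claim follows.

Every weak limit of the uniform measures on $P$ is shift invariant. By the first claim it is at most a constant times $\mu$. By ergodicity it equals $\mu$. ∎

Let $Z\subseteq\Omega\times\Omega$ be the closed set of pairs of arrays on whose corresponding squares $u$ takes equal values. The following rigidity statement is the main step for small primes.

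**Proposition 15.** *Every shift invariant probability measure $\nu$ on $Z$ with both marginals equal to $\mu$ is concentrated on the diagonal.*

*Proof.* We use the following case of [8, Theorem 1.4]. Every $\mathcal A$-invariant ergodic probability measure on $\mathcal X\times\mathcal X$ with Haar marginals is the invariant measure on an orbit $(\Gamma^1\times\Gamma^1)L(g_1,g_2)$. Here $L$ has finite index in $\mathbf L(\mathbb R\times\mathbb Q_\ell\times\mathbb Q_m)$, for a $\mathbb Q$-subgroup $\mathbf L\le\mathbf G\times\mathbf G$ that projects onto both factors.

Disintegrate the Haar measure of $\mathcal X$ as $\int\sigma_\omega\,d\mu(\omega)$, and lift $\nu$ to $\int\sigma_\omega\times\sigma_{\omega'}\,d\nu(\omega,\omega')$. The lift is $\mathcal A$-invariant. Almost all of its ergodic components have Haar marginals and are supported on the preimage of $Z$. It suffices to show that each such component lies above the diagonal.

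The identity component $\mathbf L^\circ$ is either $\mathbf G\times\mathbf G$ or the graph of an automorphism of $\mathbf G$. By Skolem–Noether, such an automorphism is conjugation by some $\gamma\in B^\times$. As $G^1$ has no proper subgroup of finite index, $L$ contains all points of $\mathbf L^\circ$. In the product case $u$ would be constant, contrary to Lemma 11(b).

In the graph case, represent an arbitrary point of the orbit by an element of $L(g_1,g_2)$, again called $(g_1,g_2)$, and write $g_2=\gamma g_1w$. The orbit contains $(g,\gamma gw)$ for all $g\in G^1$. The stabilizer of the measure has Lie algebra $\{(Y,w^{-1}Yw)\}$, and this is normalized by $\mathcal A$. Hence $\mathrm{Ad}\,w$ commutes with $\mathrm{Ad}\,\mathcal A$, so $w_\ell$ and $w_m$ are diagonal.

Let $w'\in\hat B^\times$ have the components $w_\ell,w_m$ at $\ell,m$, and $\gamma^{-1}$ at all other primes. Every element of $G$ is the product of an element of determinant $(1,1)$ and a diagonal element, and diagonal elements commute with $w'$. So the definition of $Z$ gives $u(gw')=u(g)$ for all $g\in G$.

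Both sides of this identity are left invariant under $B^\times$, and right invariant under $K_0(\ell m)\cap w'K_0(\ell m)w'^{-1}$. This is the unit group of an Eichler order, so its reduced norms fill $\hat{\mathbb Z}^\times$. By (4), the identity holds on all of $\hat B^\times$. Lemma 11(c) now gives $(w_\ell,w_m)\in M$ and $\gamma\in\mathbb Q^\times\Gamma$. Thus $g_1$ and $g_2$ define the same array. ∎

## 3. Proof of Theorem 2

We recall the assertion.

**Theorem 2.** *Let $q\geq 7$, let $F|\mathbb F_q$ be any function field and $\infty$ any place. Then $\mathcal O_H$ is generated by its units, unless $A\cong\mathbb F_q[t]$. For each $q\le 5$ this statement is false.*

Put $d=\deg\infty$. The constant field of $H$ is $\mathbb F_{q^d}$, and all places of $H$ above $\infty$ are rational over it [23].

If $g=0$, then $H=F\mathbb F_{q^d}$. For $d=1$ we have $\mathcal O_H=A\cong\mathbb F_q[t]$. For $d\ge2$, the ring $\mathcal O_H$ is obtained from a polynomial ring over $\mathbb F_{q^d}$ by inverting $d-1$ linear polynomials, and so it is generated by units.

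Let $g\ge1$. Put $X^\circ=\mathrm{Spec}(\mathcal O_H\otimes_{\mathbb F_{q^d}}\overline{\mathbb F}_q)$. The divisor of a unit on $X^\circ$ is defined over $\mathbb F_{q^d}$. By Hilbert's Theorem 90, that unit is a constant times a unit of $\mathcal O_H$. It therefore suffices to show that $\mathcal O(X^\circ)$ is spanned by its units.

Identify the Jacobian $J$ with $\mathrm{Pic}^{g-1}$ by means of a rational divisor class of degree $g-1$. Let $\Theta$ be the divisor of effective classes. The field $H\overline{\mathbb F}_q$ is the maximal unramified abelian extension of $F$. By Lang's class field theory [24, Chapter VI], it is the function field of the curve
$$X=\{(\xi,L)\in\bar C\times\mathrm{Pic}^{g-1}:\ \phi L\cong L(\infty_0-\xi)\}.$$
The open subset $X^\circ$ consists of the pairs with $\xi$ not above $\infty$. Since $g\ge1$, the projection $X\to J$ is a closed immersion.

Let $\psi$ be the Rosati adjoint of the separable isogeny $\phi-1$. The class of $\psi^*\Theta$ corresponds to the symmetric endomorphism $(\phi-1)\psi$. Its eigenvalues are $|\alpha-1|^2$, where $\alpha$ runs through the eigenvalues of Frobenius. By the Riemann hypothesis for curves,
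$$|\alpha-1|^2\ge(\sqrt q-1)^2>2\qquad\text{for }q\ge7 .$$
Hence $\psi^*\Theta-2\Theta$ is ample [22, §21]. So Lemma 5 applies, with $G=\ker(\phi-1)=J(\mathbb F_q)$.

The curve $X^\circ$ is stable under translation by $J(\mathbb F_q)$, and by Lemma 6 it does not meet $\Theta$. Thus $X^\circ\subseteq U$. The coordinate ring of $X\cap U$ is a quotient of $\mathcal O(U)$, so it is spanned by units. Affine curves over $\overline{\mathbb F}_q$ have torsion class groups. Hence $\mathcal O(X^\circ)$ arises from $\mathcal O(X\cap U)$ by inverting one element, and it is spanned by units as well.

For $q=2,3,4,5$, consider the elliptic curves
$$y^2+y=x^3+x+1,\qquad y^2=x^3-x-1,\qquad y^2+y=x^3+\omega,\qquad y^2=x^3+2x,$$
respectively, where $\omega\in\mathbb F_4\smallsetminus\mathbb F_2$. They have $1,1,1,2$ rational points. Take the origin as $\infty$. Then $H$ has genus one and $\mathcal O_H$ has unit rank at most one. Its units therefore lie in a rational subfield of $H$, and cannot generate $\mathcal O_H$. ∎

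*Proof of Corollary 3.* If $g=0$, take a constant extension in which $S$ splits into rational places. There are at least two of them, and we argue as above. If $g\ge1$, first extend the constants to $\mathbb F_{q^3}$ in case $q\le5$. Then choose $\infty$ above $S$ and take $F'=H$. Since $\mathcal O_H$ has finite class group, the integral closure of $\mathcal O_S$ arises from $\mathcal O_H$ by inverting one element. By Theorem 2, it is generated by units. ∎

## 4. Proof of Theorem 4

We must show that $R=\mathcal O_H$ for all but finitely many $k$ in which $\ell$ and $m$ split. Since $\mathcal O_H/R$ is a finitely generated group, it suffices that $R+p\mathcal O_H=\mathcal O_H$ for every $p$. Proposition 10 leaves only the non-split primes $p\le c$.

Fix such a prime $p$. Suppose that $R+p\mathcal O_H\ne\mathcal O_H$ for an infinite sequence of fields $k$ in which $p$ does not split.

By Lemma 14, for large $|D|$ the square from Lemma 12 occurs at the origin of the array of some $x\in P$. This point is regular. By Lemma 7, all equivalence classes in $P$ then have the same size, which is at least two. Let $\nu_k$ be the image in $\Omega\times\Omega$ of the uniform probability measure on
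$$\{(x,x')\in P\times P:\ x\sim x',\ x\ne x'\}.$$
It is shift invariant and supported on $Z$, and both marginals come from the uniform measure on $P$. By Lemma 14 and Proposition 15, every weak limit of the $\nu_k$ is concentrated on the diagonal.

For $n_0\ge1$, let $V(n_0)$ be the set of pairs of arrays that are isomorphic on $[-n_0,n_0]^2$. It is open and closed and contains the diagonal. Therefore
$$\nu_k(V(n_0))\longrightarrow1\qquad\text{for every fixed }n_0.\tag{5}$$

Consider a pair $(x,x')$ whose arrays lie in $V(n_0)$, and identify the two arrays on $[-n_0,n_0]^2$. Let $n\geq n_0$ be maximal such that $\lambda=\lambda'$ and $\theta=\theta'$ on $[-n,n]$. Lemma 8, applied after a shift, gives $\ell^{2n}\le4D^2$. Hence $n\le\log|D|$.

We claim that one side of the square $[-n,n]^2$ is an ambiguous chain in the array of $x$. Suppose that $\lambda_{n+1}\ne\lambda_{n+1}'$. Along the right side, the two arrays then continue through different subgroups of order $\ell$. Since $x\sim x'$, equation (2) shows that the ratio of the two values of $t_\ell$ is constant along this side, so the side is ambiguous. For the left side, pass to dual isogenies and use (1). For the top and bottom, exchange $\ell$ and $m$.

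Choose $\delta>0$ so small that, for chains of length at most $\delta\log|D|$, the bound in Lemma 14 is $O(1/N)$. The set $P$ is shift invariant, and subchains of ambiguous chains are ambiguous. By Lemmas 13 and 14, the proportion of $x\in P$ for which a given side of $[-n,n]^2$ is ambiguous is therefore
$$\ll e^{-2\kappa n}+|D|^{-\kappa\delta}.$$
Summing over the four sides and over $n_0\le n\le\log|D|$, we get
$$\nu_k(V(n_0))\ll e^{-2\kappa n_0}+|D|^{-\kappa\delta}\log|D|,$$
with an implied constant independent of $n_0$ and $k$. For large $n_0$, this contradicts (5). Hence each of the finitely many primes $p\le c$ excludes only finitely many fields, and the first assertion of Theorem 4 is proved.

Finally, among imaginary quadratic fields ordered by discriminant, the splitting conditions at finitely many distinct odd primes are asymptotically independent. A prime $r$ splits with density $r/(2r+2)$. Consider the first $n$ primes congruent to $1$ modulo $12$. The density of the fields in which at most one of them splits tends to $0$ as $n\to\infty$. For fixed $n$, only finitely many of the other fields are exceptions. So the exceptions have density $0$. ∎
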